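\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wpt}{\widetilde{\wp}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
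\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Toricness and smoothness in any complexity]{Toricness and Smoothness Criteria for Reductive Group Actions of Any Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a number to the Luna--Vust data of a normal variety with an action of a connected reductive group, and prove that for complete varieties it equals the absolute complexity. This gives numerical criteria for toricness, and for smoothness along an orbit, for actions of any complexity. In complexity one, with rational quotient curve, both criteria are finite linear programs. The proof rests on a summation lemma for log canonical Calabi--Yau pairs.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are irreducible and defined over $\CC$.

Let $G$ be a connected reductive group with Borel subgroup $B$, and let $X$ be a normal $G$-variety. The \emph{complexity} $c(X)$ of the action is the codimension of a general $B$-orbit, so the spherical varieties are those with $c(X)=0$. In every complexity, the theory of Luna and Vust \cite{LV,Ti} describes $X$ through its $B$-invariant divisors and the $G$-invariant valuations of its function field.

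For spherical varieties, Gagliardi, Hofscheier and Pearson \cite{GHP} showed that a single function $\wpt$ of these data detects both toricness and smoothness. In this paper we extend $\wpt$ to all normal $G$-varieties and determine exactly what it measures. For actions of arbitrary complexity we obtain:
\begin{enumerate}
\item a formula for the absolute complexity of a complete $G$-variety, and hence a toricness criterion (Theorem~\ref{main});
\item a smoothness criterion along any $G$-orbit (Theorem~\ref{smooth}).
\end{enumerate}
No classification is used.

\subsection{Main theorem}

Write $K=\CC(X)$, and let $K^{(B)}$ be the group of $B$-eigenfunctions in $K$. The weights $\chi_f$ of the functions $f\in K^{(B)}$ form a lattice $\M$. Let $\Delta$ be the set of $B$-invariant prime divisors $D$ of $X$, with valuations $\nu_D$. Those which are not $G$-invariant are the \emph{colors}. Let $\V$ be the set of valuations $\nu_E$, where $E$ is a $G$-invariant prime divisor on some normal $G$-model of $K$.

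A simple root $\alpha$ \emph{moves} $D$ if its minimal parabolic subgroup $P_\alpha$ does not preserve $D$. Let $S^p$ be the set of simple roots which move no color, and let $\kappa$ be the sum of the positive roots outside the span of $S^p$. A color $D$ is of \emph{type $b$} if some simple root $\alpha$ moves $D$ and no other color, and $\nu_D(f)=\langle\alpha^\vee,\chi_f\rangle$ for all $f\in K^{(B)}$. In that case put $m_D=\langle\alpha^\vee,\kappa\rangle$. For every other $D\in\Delta$ put $m_D=1$.

The field $K^B$ has transcendence degree $c(X)$. Fix a nonzero differential form $\eta$ of top degree on it. The restriction to $K^B$ of a divisorial valuation $\nu$ of $K$ is either trivial, or equal to $h\ord_F$ with $h>0$ and $F$ a prime divisor on a model of $K^B$. Set
\[
a_\eta(\nu)\coloneqq0\qquad\text{or}\qquad a_\eta(\nu)\coloneqq h\,(1+\ord_F\eta)
\]
accordingly.

\begin{defin}\label{def}
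For $\varphi\in K^{(B)}\otimes_\ZZ\QQ$ and $D\in\Delta$, put
\[
b_D(\varphi)\coloneqq m_D-a_\eta(\nu_D)+\nu_D(\varphi).
\]
Call $\varphi$ \emph{admissible} if $b_D(\varphi)\ge0$ for all $D\in\Delta$, and $\nu(\varphi)\le a_\eta(\nu)$ for all $\nu\in\V$. If $X$ is complete and $\Cl(X)$ has finite rank, define
\[
\wpt(X)\coloneqq\dim X+\rk\Cl(X)-\sup\Big\{\sum_{D\in\Delta}b_D(\varphi)\ \Big|\ \varphi\text{ admissible}\Big\}.
\]
\end{defin}

The sums are finite by Proposition~\ref{canonical}, and we use the convention $\sup\emptyset=-\infty$. A change of $\eta$ is absorbed by $\varphi$.

\begin{rem}
The group $\Cl(X)$ is the quotient of $\bigoplus_{D\in\Delta}\ZZ D$ by the divisors of eigenfunctions. If $X$ is complete and spherical, then $a_\eta=0$ and $\rk\Cl(X)=|\Delta|-\rk\M$. So Definition~\ref{def} recovers the function of \cite{GHP}, which originates in \cite{GH}.
\end{rem}

A \emph{Calabi--Yau boundary} on $X$ is an effective $\QQ$-divisor $\Theta$ such that $K_X+\Theta\sim_\QQ0$ and $(X,\Theta)$ is log canonical. Write $|\Theta|$ for the sum of its coefficients. The \emph{absolute complexity} of $X$ is
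\[
\gamma(X)\coloneqq\dim X+\rk\Cl(X)-\sup\{|\Theta|\mid\Theta\text{ a Calabi--Yau boundary}\}.
\]
This invariant, which goes back to Shokurov, involves no group action and should not be confused with $c(X)$.

\begin{thm}\label{main}
Let $X$ be a complete normal $G$-variety whose class group has finite rank. Then
\[
\wpt(X)=\gamma(X).
\]
In particular $\wpt(X)\ge0$, and the following are equivalent: $\wpt(X)<1$; $\wpt(X)=0$; $X$ is isomorphic to a toric variety.
\end{thm}

Thus $\wpt(X)$ does not depend on the action. For spherical varieties, the bound on $\gamma$ in terms of $\wpt$ is the idea behind \cite{GHPMukai}, and equality in the toric case is proved in \cite{GHP}. To our knowledge, equality in general is new even for spherical varieties.

For the local statement, let $Y\subsetneq X$ be a $G$-invariant closed subvariety, such as an orbit closure, with local ring $(\OO_{X,Y},\mf m_Y)$. Let $\Delta_Y$ consist of the $D\in\Delta$ containing $Y$, and let $\V_Y$ consist of the $\nu\in\V$ which have a centre on $X$ containing $Y$. Call $\varphi$ \emph{admissible along $Y$} if it satisfies the inequalities of Definition~\ref{def} for $D\in\Delta_Y$ and $\nu\in\V_Y$. Define
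\[
\wpt(X,Y)\coloneqq\codim Y-\sup\Big\{\sum_{D\in\Delta_Y}b_D(\varphi)\ \Big|\ \varphi\text{ admissible along }Y\Big\}.
\]

\begin{thm}\label{smooth}
A normal $G$-variety $X$ is smooth at the generic point of $Y$ if and only if $\OO_{X,Y}$ is factorial and $\wpt(X,Y)<1$. More precisely, if $\OO_{X,Y}$ is factorial, then
\[
\wpt(X,Y)=\codim Y-\lct(\mf m_Y).
\]
\end{thm}

Here the log canonical threshold is $-\infty$ if $\OO_{X,Y}$ is not log canonical. Factoriality is visible in the same data: by Lemma~\ref{eigen}, it means that each $D\in\Delta_Y$ admits an eigenfunction of order one along $D$ and order zero along the rest of $\Delta_Y$.

When $K^B=\CC(t)$, both invariants are computed by finite linear programs (Theorem~\ref{one}). This covers every action of complexity one with a dense $G$-orbit. When $c(X)\ge2$, the constraints involve the divisorial valuations of $K^B$, and the theorems are not purely combinatorial. They then reduce a problem in dimension $\dim X$ to one in dimension $c(X)$.

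For tori, the proof gives the following statement. It needs no Fano type hypothesis.

\begin{cor}\label{torus}
Let a torus $T$ act on a complete normal variety with a Calabi--Yau boundary $\Theta$. Then there is a $T$-invariant Calabi--Yau boundary $\Theta'$ with $|\Theta'|\ge|\Theta|$.
\end{cor}

Let us recall earlier smoothness criteria. For the spherical case, including the work of Brion, Camus and Gagliardi, we refer to the account in \cite{GHP}. In complexity one, criteria were given by Moser-Jauslin for embeddings of $\SL_2$ and $\mathrm{PGL}_2$ \cite{MJ}, by Liendo and S\"u\ss{} for torus actions \cite{LS}, and by Langlois and Terpereau for horospherical actions \cite{LT}. Langlois, Pech and Raibaut gave a horospherical criterion through stringy Euler numbers \cite{LPR}. We know of no earlier criterion for general actions of positive complexity.

\subsection{Technique of the proof}

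As in \cite{GHPMukai}, toric varieties are recognised through the theorem of Brown, McKernan, Svaldi and Zong.

\begin{thm}[{\cite[Theorem~1.2 and Corollary~1.3]{BMSZ}}]\label{bmsz}
Let $\Theta$ be a Calabi--Yau boundary on a complete normal variety $X$. Then $\dim X+\rk\Cl(X)-|\Theta|\ge0$. If this number is less than $1$, then $X$ is toric.
\end{thm}

In Section~\ref{sec:def} we compute the canonical divisor of an arbitrary $G$-variety. This identifies the admissible elements with the effective $B$-invariant anticanonical $\QQ$-divisors which are log canonical along $G$-invariant valuations. In Section~\ref{sec:ineq} we average such a divisor over general translates, which yields $\wpt\ge\gamma$.

The main step is the reverse inequality, in Section~\ref{sec:reverse}. Degenerating a boundary to a $B$-invariant one can destroy log canonicity. Instead, we prove that whenever the equation of a boundary component is written as a sum, some convex combination of the divisors of the summands can take its place (Lemma~\ref{sum}). We then decompose each equation into irreducible $G$-modules.

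The theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:one} treats complexity one, and Section~\ref{sec:ex} contains examples.

\section{The \texorpdfstring{$\wpt$}{p-tilde} function and the anticanonical divisor}\label{sec:def}

After replacing $G$ by a finite cover, every line bundle on a normal $G$-variety is linearisable, and its sections form a rational $G$-module \cite{KKLV}. We regard sections of a Weil divisor as sections of a line bundle on the smooth locus $X^{\mathrm{reg}}$.

Fix a maximal torus $T\subseteq B$. Let $P=P_u\rtimes L$, with $T\subseteq L$, be the common stabiliser of the colors. The simple roots of $L$ are $S^p$, and $P$ depends only on $K$. We use the local structure theorem in the following form.

\begin{thm}[{\cite[Theorem~2.3 and Proposition~2.4]{Kn}}]\label{lst}
There is a $P$-invariant open set $X^\circ$, obtained from $X^{\mathrm{reg}}$ by removing finitely many colors, and an $L$-invariant closed subvariety $Z\subseteq X^\circ$, such that $[L,L]$ acts trivially on $Z$ and $P_u\times Z\to X^\circ$ is an isomorphism.
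\end{thm}

Choose eigenfunctions $f_1,\dots,f_r$ whose weights form a basis of $\M$, so that $\CC(Z)=K^B(f_1,\dots,f_r)$. The common kernel $\mf t_0\subseteq\mf t$ of $\M$ contains $\mf t\cap[\mf l,\mf l]$. It therefore has a complement $\mf a$ contained in the centre of $\mf l$. The ideal $\mf p_u\oplus\mf a$ of $\mf p$ maps isomorphically onto the tangent spaces of general $B$-orbits. A generator $\xi$ of its top exterior power defines a polyvector field on $X$ of $B$-weight $\kappa$.

Let $\omega_\eta$ be the rational top form on $X$ with $\iota_\xi\omega_\eta=\eta$. It has weight $-\kappa$. Up to a scalar,
\begin{equation}\label{omega}
\omega_\eta=du\wedge\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_r}{f_r}\wedge\eta\qquad\text{on }P_u\times Z,
\end{equation}
where $du$ is an invariant volume form on $P_u$. In particular, the choice of $\mf a$ only affects $\omega_\eta$ by a scalar.

The next formula is due to Brion and Luna for spherical varieties \cite{Br,Lu}. For torus actions see \cite{PS,LS}, and for actions with horospherical or spherical orbits see \cite{LT,La}.

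\begin{prop}\label{canonical}
For every $D\in\Delta$ we have $-\ord_D\omega_\eta=m_D-a_\eta(\nu_D)$.
\end{prop}

\begin{proof}
Multiplying $\eta$ by $g\in K^B$ subtracts $\nu_D(g)$ from both sides, so we may choose $\eta$ to suit $D$.

Suppose first that $D$ is $G$-invariant. Then $D\cap X^\circ=P_u\times D'$ for a $T$-invariant prime divisor $D'$ of $Z$. By $T$-invariance, the value of $\nu_{D'}$ on a sum of eigenfunctions of distinct weights is the minimum of its values on the terms. Let $C$ be a smooth model of $K^B$ on which $\nu_D$ restricts to $h\ord_F$, with $h\ge0$. Then $\nu_{D'}$ is the monomial valuation on $C\times(\PP^1)^r$ with weight $h$ along $F$ and values $\nu_D(f_j)$ on the coordinates. The log order of a form is linear in the weights of a monomial valuation. Hence \eqref{omega} gives $1+\ord_D\omega_\eta=a_\eta(\nu_D)$, as required.

Now let $D$ be a color moved by $\alpha$. Put $Q=P_\alpha$, let $R$ be its solvable radical, and let $x\in X$ be general. Let $H$ be the image of the stabiliser $Q_x$ in $Q/R=\mathrm{PGL}_2$.

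Consider a rational $B$-eigensection $s$, of weight $\chi$, of a linearised line bundle on $X^{\mathrm{reg}}$. Its pullback under $q\mapsto qx$ is a rational section of the line bundle of degree $\langle\alpha^\vee,\chi\rangle$ on $B\backslash Q=\PP^1$. By generic smoothness, each color moved by $\alpha$ pulls back to a nonempty, reduced, finite, $H$-invariant subset of $\PP^1$. The pullback of $s$ has the same order at these points as $s$ has along the color. Distinct colors give disjoint subsets, and divisors not moved by $\alpha$ do not contribute.

\emph{Case 1: $H$ contains a nontrivial unipotent element.} Then $H$ has at most one nonempty finite invariant subset, and this is a single point. So $\alpha$ moves only $D$, and $\ord_Ds=\langle\alpha^\vee,\chi\rangle$ for every $s$. Thus $D$ is of type $b$, $a_\eta(\nu_D)=0$, and $-\ord_D\omega_\eta=\langle\alpha^\vee,\kappa\rangle$. This also shows that $m_D$ does not depend on $\alpha$.

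In the remaining cases $H^\circ$ is a torus or is trivial. As $x$ is general, the stabiliser $\mf b_x$ then lies in $\mf r$. It contains a $B$-conjugate of $\mf t_0$, so $\alpha$ vanishes on $\mf t_0$. Hence $\alpha\in\M_\QQ$, and $\alpha$ is orthogonal to $S^p$.

We may therefore take $\mf a=\CC\alpha^\vee\oplus\mf a'$ with $\mf a'\subseteq\ker\alpha$. Let $\mf p_u'$ be the nilradical of the parabolic subalgebra attached to $S^p\cup\{\alpha\}$. Then $\xi=e_\alpha\wedge\alpha^\vee\wedge\xi'$, where $\xi'$ generates the top exterior power of $\mf p_u'\oplus\mf a'$. The factor $\xi'$ is fixed by the group $\SL_2$ attached to $\alpha$. Since $\mf b_x\subseteq\mf r$, a dimension count gives $(\mf p_u'\oplus\mf a')x=\mf rx$.

Let $\eta_0$ be a nonzero top form on $K^Q$. At $x$ we can write $\iota_{\xi'}\omega_\eta=\mu\wedge\eta_0$, where $\mu$ induces a volume form on $\mf qx/\mf rx=\mf{sl}_2/\mf h$. For $q\in\SL_2$, define $\Phi(q)$ by $(q^*\omega_\eta)_x=\Phi(q)(\omega_\eta)_x$. This function represents the pullback of $\omega_\eta$ to $\PP^1$. Pulling back the identity $\iota_\xi\omega_\eta=\eta$ by $q$ gives
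\begin{equation}\label{rankone}
\Phi(q)\,\big(\iota_{\Ad(q^{-1})(e_\alpha\wedge\alpha^\vee)}\mu\big)\wedge\eta_0=\pm(q^*\eta)_x.
\end{equation}
Note that $\nu_D$ is trivial on $K^Q$, because $D$ is not $Q$-invariant.

\emph{Case 2: $H^\circ$ is a one-dimensional torus.} Then $K^B=K^Q$, so $a_\eta(\nu_D)=0$ and we take $\eta=\eta_0$. By \eqref{rankone},
\[
1/\Phi(q)=\pm\mu\big(\Ad(q^{-1})(e_\alpha\wedge\alpha^\vee)\big).
\]
This is a regular section of degree two which vanishes at the two fixed points of $H^\circ$. The points over $D$ are among these, so $\ord_D\omega_\eta=-1$. If $\alpha$ moves only $D$, then both points lie over $D$, and $2\nu_D(f)=\langle\alpha^\vee,\chi_f\rangle$. As $\alpha\in\M_\QQ$, the root $\alpha$ does not satisfy the condition for type $b$.

\emph{Case 3: $H$ is finite.} Then $K^B$ has transcendence degree one over $K^Q$, and $\alpha$ moves infinitely many colors. The general $B$-orbits in $D$ and in $X$ have the same dimension, so $K^B$ does not embed in $\CC(D)^B$. Thus $\nu_D$ restricts to $h\ord_F$ with $h>0$.

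Choose $t\in K^B$ with $\ord_Ft=1$, and take $\eta=dt\wedge\eta_0$. Then $a_\eta(\nu_D)=h$. Contracting \eqref{rankone} with $\Ad(q^{-1})e_{-\alpha}$ shows that, up to a scalar, $\Phi$ is the derivative of $q\mapsto t(qx)$ along the right invariant vector field $e_{-\alpha}$. This field is transverse to the cosets of $B$, so $\ord_D\omega_\eta=h-1$.

In Cases 2 and 3 we have found $-\ord_D\omega_\eta=1-a_\eta(\nu_D)$. Moreover, $D$ is of type $b$ exactly when Case 1 occurs for some $\alpha$ moving it. The formula follows.
\end{proof}

Put $\Theta_\varphi\coloneqq\sum_{D\in\Delta}b_D(\varphi)D$. Apply Proposition~\ref{canonical} to $X$, and to a model on which a given $\nu\in\V$ is a divisor. This gives the following.

\begin{cor}\label{discrepancy}
We have $\divv\omega_\eta+\Theta_\varphi=\divv\varphi$, so $K_X+\Theta_\varphi\sim_\QQ0$. If $\nu\in\V$ has a centre on $X$, then the log discrepancy of $(X,\Theta_\varphi)$ along $\nu$ is $a_\eta(\nu)-\nu(\varphi)$.
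\end{cor}

We also need two standard facts, whose proofs we include.

\begin{lemma}\label{eigen}
Let $\Gamma$ be a Weil divisor on $X$.
\begin{enumerate}
\item The sections of $\Gamma$ whose divisor contains $Y$, together with zero, form a $G$-submodule.
\item If $\Gamma$ is $B$-invariant and principal, then it is the divisor of an eigenfunction.
\item If $\Gamma$ is $B$-invariant and principal at the generic point of $Y$, then it agrees there with the divisor of an eigenfunction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set is $G$-invariant. If $\Gamma$ is not principal at the generic point of $Y$, it contains every section. Otherwise it is the kernel of evaluation at that point.

(2) Let $\Gamma=\divv f$. Then $(b,x)\mapsto f(bx)/f(x)$ is a unit on $B\times X$ which equals $1$ on $\{e\}\times X$. By Rosenlicht's theorem on units, it depends only on $b$.

(3) Write $\Gamma\sim\Gamma_1-\Gamma_2$, with $\Gamma_i$ effective and not containing $Y$. By (1) and complete reducibility, some highest weight section of $\Gamma_i$ has a divisor $\Gamma_i'$ not containing $Y$. Now apply (2) to $\Gamma-\Gamma_1'+\Gamma_2'$.
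\end{proof}

\begin{lemma}\label{constant}
Let $\nu\in\V$, and let $s$ be a nonzero section of a Weil divisor. Then $\nu(gs/s)=0$ for all $g\in G$. If $s$ lies in an irreducible $G$-submodule $V$, then $\nu(s'/s)=0$ for all nonzero $s'\in V$.
\end{lemma}

\begin{proof}
By invariance of $\nu$, the map $g\mapsto\nu(gs/s)$ is a homomorphism $G\to\ZZ$. The translates of $s$ span a finite-dimensional space, on which a valuation takes finitely many values. So the homomorphism is zero. Consequently each subspace $\{s'\in V\mid\nu(s'/s)\ge a\}$ is $G$-invariant, and hence equals $0$ or $V$.
\end{proof}

\section{The inequality \texorpdfstring{$\wpt\ge\gamma$}{from averaging}}\label{sec:ineq}

Moving colors by general elements of $G$ is a familiar device for spherical varieties; compare \cite{AB,GHPMukai}. It works in any complexity.

\begin{lemma}\label{average}
For each finite set $\mathcal S\subseteq\Delta$ there is a finite set $\V(\mathcal S)\subseteq\V$, of valuations with centres on $X$, with the following property. If $\Theta_\varphi$ is supported on $\mathcal S$, then there are $g_1,\dots,g_k\in G$ such that the pair
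\[
\Big(X,\ \overline\Theta_\varphi\coloneqq\frac1k\sum_{i=1}^kg_i\Theta_\varphi\Big)
\]
has non-negative log discrepancies away from the centres of those $\nu\in\V(\mathcal S)$ with $\nu(\varphi)>a_\eta(\nu)$.
\end{lemma}

\begin{proof}
Take an equivariant resolution of $X$. For the strict transform $D'$ of each color in $\mathcal S$, equivariantly principalise the ideal $\sum_{g\in G}\OO(-gD')$. After further equivariant blow-ups we obtain a resolution $\pi\colon W\to X$ such that:
\begin{itemize}
\item the exceptional divisors, together with the strict transforms of the $G$-invariant members of $\mathcal S$, form a simple normal crossing divisor $F$;
\item the strict transform $\Gamma$ of the sum of the colors in $\mathcal S$ contains no $G$-orbit.
\end{itemize}
Let $\V(\mathcal S)$ consist of the valuations of the components of $F$.

The strata of $F$ are $G$-invariant, so none lies in $\Gamma$. Hence $(W,F+\varepsilon\Gamma)$ is log canonical for some $\varepsilon>0$. By translation, so is $(W,F+\varepsilon g\Gamma)$ for every $g\in G$.

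No point lies on all translates of $\Gamma$. So for general $g_1,\dots,g_k$, each point lies on at most $n=\dim X$ of the $g_i\Gamma$. By convexity, $(W,F+\frac\varepsilon n\sum_ig_i\Gamma)$ is log canonical.

Choose $M\ge0$ bounding the coefficients of $\Theta_\varphi$ from above. By Corollary~\ref{discrepancy}, away from the centres in the statement the crepant pullback of $\overline\Theta_\varphi$ is at most $F+\frac Mk\sum_ig_i\Gamma$. It suffices to take $k>nM/\varepsilon$.
\end{proof}

A \emph{boundary along $Y$} is a $\QQ$-divisor $\Theta$ which, at the generic point of $Y$, is effective and defines a log canonical pair. Write $|\Theta|_Y$ for the sum of the coefficients of its components containing $Y$. Translation preserves $|\cdot|$ and $|\cdot|_Y$, so Lemma~\ref{average} gives:

\begin{prop}\label{first}
If $\varphi$ is admissible, then $\overline\Theta_\varphi$ is a Calabi--Yau boundary with $|\overline\Theta_\varphi|=|\Theta_\varphi|$. If $\varphi$ is admissible along $Y$, then $\overline\Theta_\varphi$ is a boundary along $Y$ with $|\overline\Theta_\varphi|_Y=|\Theta_\varphi|_Y$.
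\end{prop}

\section{The reverse inequality}\label{sec:reverse}

\subsection{A summation lemma}

The lemma below involves no group action. It is a log canonical analogue, both global and local, of the summation formula for multiplier ideals \cite{Mu,Ta,JM}. Its proof is modelled on that of the Koll\'ar--Shokurov connectedness theorem, and uses the vanishing theorem of Ambro and Fujino.

\begin{thm}[{\cite[Theorem~6.3]{Fu}}]\label{vanishing}
Let $W$ be smooth, and let $\Xi$ be a $\QQ$-divisor on $W$ with simple normal crossing support and coefficients in $[0,1]$. Let $g\colon W\to W'$ and $W'\to S$ be projective morphisms, with $S$ affine. Suppose that $M$ is a Cartier divisor with $M\sim_\QQ K_W+\Xi+g^*H$, where $H$ is ample over $S$. Then $H^1(W',g_*\OO_W(M))=0$.
\end{thm}

\begin{lemma}\label{sum}
Let $X$ be a normal variety, $\Theta$ an effective $\QQ$-divisor, and $b\ge0$ a rational number. Let $s=s_1+\dots+s_m$, where $s$ and the $s_j$ are nonzero sections of one Weil divisor. Assume one of the following:
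\begin{enumerate}
\item $X$ is complete, and $\Theta+b\divv s$ is a Calabi--Yau boundary;
\item $\Theta+b\divv s$ is a boundary along a subvariety $Y$.
\end{enumerate}
Then there are rational numbers $\lambda_j\ge0$ with sum $b$ such that $\Theta+\sum_j\lambda_j\divv s_j$ has the same property.
\end{lemma}

\begin{proof}
By induction we may assume $m=2$. We may also assume that $f=s_1/s_2$ is not constant. In case (1), let $S=\{o\}$ be a point. In case (2), let $o$ be the generic point of $Y$. Shrink $X$ to an affine neighbourhood of $o$ on which $\Theta+b\divv s$ is a Calabi--Yau boundary, and let $S=X$. In both cases $\OO(X)=\OO(S)$.

Choose a resolution $\pi\colon W\to X$, with $W$ projective over $S$, on which $f$ is a morphism to $\PP^1$. Let $F_1$, $F_2$ and $F_3$ be its fibres over $0$, $\infty$ and $-1$. Then $\divv(s_j/s)=F_j-F_3$ on $W$. Define $\Psi$ by
\[
K_W+\Psi+bF_3=\pi^*(K_X+\Theta+b\divv s).
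\]
We may assume that the supports of $\Psi$, $F_1$ and $F_2$ together form a simple normal crossing divisor. The coefficients of $\Psi$ are at most $1$. Moreover,
\[
\pi_*\Psi=\Theta+b\min(\divv s_1,\divv s_2)\ge0,
\]
so the components of $\Psi$ with negative coefficient are exceptional.

Call a prime divisor of $W$ \emph{relevant} if its image in $S$ contains $o$. For $j=1,2$, let $t_j\in\QQ_{\ge0}\cup\{\infty\}$ be the supremum of those $t$ for which all relevant coefficients of $\Psi+tF_j$ are at most $1$. When $\lambda_1+\lambda_2=b$, the crepant pullback of $\Theta+\sum_j\lambda_j\divv s_j$ is $\Psi+\lambda_1F_1+\lambda_2F_2$. Since $F_1$ and $F_2$ are disjoint, it suffices to prove
\[
t_1+t_2\ge b.
\]

Suppose not. Choose rational $\lambda_j>t_j$ with $\varepsilon=b-\lambda_1-\lambda_2>0$, and write
\[
\Psi+\lambda_1F_1+\lambda_2F_2=\Xi-A+N_1+N_2.
\]
Here $-A$ is the round-down of the part with negative coefficients, and $N_1+N_2$ is the round-down of the part with coefficients greater than $1$. Thus $\Xi$ has coefficients in $[0,1]$, and $A$ is effective and exceptional. Each $N_j$ is effective, is supported on $F_j$, has a relevant component, and shares no component with $A$. We have
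\[
A-N_1-N_2\sim_\QQ K_W+\Xi+\varepsilon F_3.
\]

Let $g\colon W\to\PP^1\times S$ be induced by $f$. The cokernel of
\[
g_*\OO_W(A-N_1-N_2)\hookrightarrow g_*\OO_W(A)
\]
is a direct sum $\mathcal Q_1\oplus\mathcal Q_2$, with summands supported on $\{0\}\times S$ and $\{\infty\}\times S$. By Theorem~\ref{vanishing}, we obtain a surjection
\[
\OO(S)=H^0(W,\OO_W(A))\longrightarrow H^0(\mathcal Q_1)\oplus H^0(\mathcal Q_2).
\]
A function on $S$ which maps to zero in $H^0(\mathcal Q_j)$ vanishes along $N_j$, and hence at $o$. So both summands remain nonzero after localising at $o$. But a cyclic module over a local ring is indecomposable. This is a contradiction.
\end{proof}

\subsection{Constructing admissible elements}

\begin{prop}\label{second}
If $X$ is complete and $\Theta$ is a Calabi--Yau boundary, then some admissible $\varphi$ satisfies $|\Theta_\varphi|\ge|\Theta|$. If $X$ is arbitrary and $\Theta$ is a boundary along $Y$, then some $\varphi$ admissible along $Y$ satisfies $|\Theta_\varphi|_Y\ge|\Theta|_Y$.
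\end{prop}

\begin{proof}
Write $\Theta=\sum_ib_i\Gamma_i$ with $\Gamma_i$ prime. In the local case, discard the components which do not contain $Y$. Let $s_i$ be the canonical section of $\Gamma_i$. Decompose the $G$-module which it generates as a sum $\bigoplus_jV_{ij}$ of irreducible modules, and write $s_i=\sum_js_{ij}$ with $0\ne s_{ij}\in V_{ij}$.

Apply Lemma~\ref{sum} to each $s_i$ in turn. This gives rational $\lambda_{ij}\ge0$ with $\sum_j\lambda_{ij}=b_i$ such that
\[
\Theta'=\sum_{i,j}\lambda_{ij}\divv s_{ij}
\]
is a Calabi--Yau boundary, respectively a boundary along $Y$.

Let $u_{ij}\in V_{ij}$ be a highest weight vector, and put $\Theta''=\sum_{i,j}\lambda_{ij}\divv u_{ij}$. This divisor is effective and $B$-invariant, and $\Theta''\sim_\QQ\Theta'$. Apply Lemma~\ref{eigen} to a multiple of $\divv\omega_\eta+\Theta''$. We find $\varphi$ with $\Theta''=\Theta_\varphi$ on $X$, respectively at the generic point of $Y$.

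By Lemma~\ref{constant}, $\nu(u_{ij}/s_{ij})=0$ for all $\nu\in\V$. So $\Theta'$ and $\Theta''$ have the same log discrepancies along $\V$, respectively along $\V_Y$. By Corollary~\ref{discrepancy}, $\varphi$ is admissible, respectively admissible along $Y$.

If $X$ is complete, each $\divv u_{ij}$ is nonzero, since it is linearly equivalent to $\Gamma_i$. In the local case, each $\divv u_{ij}$ has a component containing $Y$, by Lemma~\ref{eigen}(1). In both cases the coefficient sum in question is at least $\sum_{i,j}\lambda_{ij}=\sum_ib_i$.
\end{proof}

\section{Toric varieties, smooth varieties and \texorpdfstring{$\wpt$}{p-tilde}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{first} and~\ref{second}, the suprema defining $\wpt(X)$ and $\gamma(X)$ agree. By Theorem~\ref{bmsz}, $\gamma(X)\ge0$, and $\gamma(X)<1$ implies that $X$ is toric. If $X$ is toric, its toric boundary is a reduced Calabi--Yau boundary with $\dim X+\rk\Cl(X)$ components. Hence $\gamma(X)=0$.
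\end{proof}

\begin{proof}[Proof of Corollary~\ref{torus}]
Take $G=B=T$, and let $\varphi$ be given by Proposition~\ref{second}. Then $\overline\Theta_\varphi=\Theta_\varphi$, and this is a Calabi--Yau boundary by Proposition~\ref{first}.
\end{proof}

Recall that $\lct(\mf m_Y)$ is the supremum of $\sum_ib_i$ over all boundaries along $Y$ of the form $\sum_ib_i\divv f_i$, with $b_i\ge0$ and $f_i\in\mf m_Y$. The following gap is well known; see \cite{TW} for its analogue in positive characteristic.

\begin{lemma}\label{gap}
Let $d=\codim Y$, and suppose that $K_X$ is Cartier at the generic point of $Y$. If $X$ is smooth there, then $\lct(\mf m_Y)=d$. Otherwise $\lct(\mf m_Y)\le d-1$.
\end{lemma}

\begin{proof}
Let $\sum_ib_i\divv f_i$ be a boundary as above. Cutting by general hyperplanes, we may assume that $Y$ is a closed point $y$. A general linear projection $p\colon(X,y)\to(\CC^d,0)$ is quasi-finite, and its coordinates generate a reduction of $\mf m_y$. Its ramification divisor $R$ is effective and Cartier.

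An exceptional divisor of the normalised blow-up of this reduction gives, after rescaling, a valuation $w$ centred at $y$. It extends $\ord_0$ and satisfies $w(\mf m_y)=1$. By the ramification formula, its log discrepancy on $X$ is $d-w(R)$. Hence
\[
\sum_ib_i\le\sum_ib_iw(f_i)\le d-w(R).
\]
If $y$ is singular, then $p$ is not \'etale at $y$. By purity of the branch locus, $y\in R$, so $w(R)\ge1$. In the smooth case, a regular system of parameters attains the value $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
A regular local ring is factorial, so we may assume that $\OO_{X,Y}$ is factorial. Then $\lct(\mf m_Y)$ is the supremum of $|\Theta|_Y$ over all boundaries along $Y$. Propositions~\ref{first} and~\ref{second} give $\wpt(X,Y)=\codim Y-\lct(\mf m_Y)$. By Lemma~\ref{gap}, this number is $0$ in the smooth case, and at least $1$ otherwise.
\end{proof}

\section{\texorpdfstring{$\wpt$}{p-tilde} for actions of complexity one}\label{sec:one}

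Assume that $K^B=\CC(t)$, and choose a multiplicative splitting $\vartheta\mapsto f_\vartheta$ of the weight map $K^{(B)}\to\M$. A divisorial valuation $\nu$ then has coordinates $(x,h,\ell)$, where $\nu$ restricts to $h\ord_x$ on $K^B$ with $x\in\PP^1$, and $\langle\ell,\vartheta\rangle=\nu(f_\vartheta)$. The point $x$ is immaterial when $h=0$. These are the coordinates used to classify such actions \cite[Section~16]{Ti}. Write $(x_D,h_D,\ell_D)$ for those of $\nu_D$.

The field $K^B$ is algebraically closed in $K$. So over all but finitely many $x$ there is exactly one divisor $D_x\in\Delta$ with $h>0$, and it has coordinates $(x,1,0)$. These divisors belong to a pencil. Call $\infty$ and the finitely many exceptions \emph{special}. By Lemma~\ref{eigen}(1), either every $D_x$ contains $Y$ or at most one does. If exactly one does, call its point special as well. Let $I\subseteq\PP^1$ consist of the special points and any two further points $x_1,x_2$.

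\begin{thm}\label{one}
Suppose that $X$ is complete. The supremum in $\wpt(X)$ is the value of the following linear program. The variables are $\vartheta\in\M_\QQ$ and $(a_x)_{x\in I}\in\QQ^I$ with $\sum_xa_x=2$, and we put $a_x=0$ for $x\notin I$. Maximise $\sum_Db_D$ subject to
\begin{align*}
b_D\coloneqq m_D+h_D(a_{x_D}-1)+\langle\ell_D,\vartheta\rangle&\ge0&&\text{for }D\in\Delta,\\
h(a_x-1)+\langle\ell,\vartheta\rangle&\le0&&\text{for }(x,h,\ell)\in\V.
\end{align*}
Finitely many of these constraints imply the others. The same holds for $\wpt(X,Y)$, without completeness, with $\Delta_Y$ and $\V_Y$ in place of $\Delta$ and $\V$.
\end{thm}

\begin{proof}
Take $\eta=dt$. Write $\varphi=gf_\vartheta$ with $g\in\CC(t)^*\otimes\QQ$, and put $a_x=\ord_xg-\ord_x\eta$. Then $(a_x)$ is an arbitrary finitely supported rational family with sum $2$, and the displayed inequalities are those of Definition~\ref{def}. We must show that we can arrange $a_x=0$ outside $I$.

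In the local case, suppose first that no $D_x$ with $x$ non-special contains $Y$. Then $(t-x_1)/(t-x)$ is a unit of $\OO_{X,Y}$ for $x\notin I$. Multiplying $\varphi$ by its $a_x$-th power moves the weight $a_x$ to $x_1$, and changes neither the constraints nor the objective.

In all other cases, $a_x=b_{D_x}(\varphi)\ge0$ for $x\notin I$. Pass to the boundary $\overline\Theta_\varphi$ of Proposition~\ref{first}. Each $g_iD_x$ lies in the pencil spanned by $g_iD_{x_1}$ and $g_iD_{x_2}$. By Lemma~\ref{sum}, it can be replaced by a convex combination of these two divisors. Now undo the translations $g_i$. By Lemma~\ref{constant}, this preserves log discrepancies along $G$-invariant valuations. The resulting element is admissible and has the same objective value, and each $a_x$ with $x\notin I$ has been shared between $x_1$ and $x_2$.

Finally, all the divisors $\Theta_\varphi$ occurring in the program are supported on one finite set $\mathcal S$. The pairs defined by $\Theta_\varphi$ and $\overline\Theta_\varphi$ have the same log discrepancies along $G$-invariant valuations. So by Lemma~\ref{average}, it suffices to impose the second family of constraints on $\V(\mathcal S)$, respectively on $\V(\mathcal S)\cap\V_Y$.
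\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Embeddings of $\SL_2$]
Let $G=\SL_2$ act on itself by left multiplication, and let $z,w$ be the entries of the bottom row. The colors $D_x$, for $x\in\PP^1$, are cut out by the linear forms $s_x$ in $z$ and $w$, with $s_0=z$ and $s_\infty=w$. By \cite{LV}, the invariant valuations are given by $\nu(s_x)=p+h$ for one $x$, and $\nu(s_y)=p$ for $y\ne x$, where $h\ge0$ and $2p+h\le0$.

Take $t=z/w$, $\eta=dt/t$ and $\varphi=(zw)^{-1}\prod_xs_x^{c_x}$, and put $c=\sum_xc_x$. Then
\[
b_{D_x}(\varphi)=c_x,\qquad a_\eta(\nu)-\nu(\varphi)=h(1-c_x)+p(2-c).
\]
So the constraints from $\V$ are $c\ge2$, and $c\ge2c_x$ for all $x$.

The quadric $X\subseteq\PP^4$ compactifying $\SL_2$ has one $G$-invariant prime divisor. It has $(h,p)=(0,-1)$ and coefficient $3-c$. The objective function is constant, equal to $3$, so $\gamma(X)=\wpt(X)=1$ and $X$ is not toric.

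The two columns embed $\SL_2$ in $X'=\PP^2\times\PP^1$. There are two $G$-invariant prime divisors, with $(x,h,p)=(0,1,-1)$ and $(\infty,2,-1)$. Their coefficients are $2+c_0-c$ and $1+2c_\infty-c$. The choice $c_0=c_\infty=2$, $c=4$ is admissible and has objective value $5$. Hence $\wpt(X')=0$, and the criterion detects that $X'$ is toric.
\end{example}

\begin{example}[A factorial singularity]
Let $G=\CC^*$ act on $X=\{u^2+v^3+w^5=0\}$ with weights $(15,10,6)$, and let $Y$ be the origin. Use $f_1=vw/u$ as the splitting. There is one divisor over each $x\in\PP^1$. At three points $(h_x,\ell_x)$ equals $(2,-1)$, $(3,1)$ and $(5,1)$, and elsewhere it equals $(1,0)$. The condition $\sum_xa_x=2$ becomes
\[
\sum_x\frac{b_x}{h_x}=\frac{1+\vartheta}{30},
\]
and the constraints are $0\le b_x\le1$ and $\vartheta\le0$. The maximum of $\sum_xb_x$ is $1/6$, so $\wpt(X,Y)=11/6$. This agrees with the known value $\lct(\mf m_Y)=1/6$ for the $E_8$ singularity.
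\end{example}

\begin{example}[Representations]
Let $X$ be any nonzero $G$-module, and let $Y=\{0\}$. Decompose $X^*=\bigoplus_iV_i$ into irreducible modules with highest weight vectors $u_i$. By Lemma~\ref{constant}, the divisor
\[
\sum_i(\dim V_i)\divv u_i
\]
has the same log discrepancies along $\V_Y$ as a union of coordinate hyperplanes. It is therefore an optimal solution. For multiplicity free spaces, this single formula replaces the verification of $42$ families in \cite{GHP}. As reported there, Bravi and Pezzini also found a uniform argument for that case.
\end{example}

\end{document}
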